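\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pn}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fe}{F^e_*}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\diam}{diam}

\title{The $F$-signature on the big cone via monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Lee and Pande that the
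$F$-signature of a big divisor exists, is homogeneous of degree $-1$, and extends
to a locally Lipschitz function on the big cone. All three statements follow from
one formula, which expresses the $F$-signature as the integral along a ray of a
difference of two monotone functions. The proof uses only a $p$-basis of the
function field and basic properties of big divisors, and it does not need
normality. As an application, we recover the characterization of global
$F$-regularity by the positivity of the $F$-signature, together with the lower
bounds in terms of the volume.
\end{abstract}

\maketitle

\section{Introduction}

The $F$-signature of a local ring of characteristic $p>0$ records how much of a
high Frobenius pushforward of the ring is free. It originates in
\cite{SVdB97,HL02}. Tucker \cite{Tuc12} proved that it exists as a limit, and
Aberbach and Leuschke \cite{AL03} proved that it is positive exactly for strongly
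$F$-regular rings. Applied to section rings, it gives a function on the ample cone
of a projective variety, which was studied in \cite{VK12,LP24}. Lee and Pande
\cite{LP26} recently extended this function to the big cone, where section rings
need not be Noetherian. The purpose of this paper is to give a simpler proof of
their theorem.

\subsection{The $F$-signature of big divisors}
Throughout, $X$ is an integral projective variety of dimension $d\geq 1$ over an
algebraically closed field $k$ of characteristic $p>0$, and $F$ is its absolute
Frobenius. We write $H^0(D)$ for $H^0(X,\cO_X(D))$ and $h^0(D)$ for its dimension.

\begin{dfn}[\cite{LP26}]
For a Cartier divisor $D$ and an integer $e\geq 1$, let
\[
I_e(D):=\{f\in H^0(D)\mid \varphi(\Fe f)=0
\text{ for all }\varphi\in\Hom_{\cO_X}(\Fe\cO_X(D),\cO_X)\},
\]
and put $i_e(D):=\dim_k I_e(D)$. The \emph{$F$-signature} of a big Cartier divisor
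$L$ is
\begin{equation}\label{eq:def}
s_X(L):=\lim_{e\to\infty}\frac{1}{p^{e(d+1)}}\sum_{m=0}^{\infty}
\bigl(h^0(mL)-i_e(mL)\bigr).
\end{equation}
\end{dfn}

For normal $X$, the following is \cite[Theorem A]{LP26}.

\begin{theoremA}
Let $L$ be a big Cartier divisor on $X$.
\begin{enumerate}
\item \textnormal{(Theorem \ref{thm:exists})} The limit \eqref{eq:def} exists.
\item \textnormal{(Theorem \ref{thm:cont}(a))} For every integer $n\geq1$, we have
$s_X(nL)=\frac1n s_X(L)$.
\item \textnormal{(Theorem \ref{thm:cont}(b))} The number $s_X(L)$ depends only on
the numerical class of $L$, and $s_X$ extends to a locally Lipschitz function on
the real big cone, homogeneous of degree $-1$.
\end{enumerate}
\end{theoremA}

The proof in \cite{LP26} works with the difference $h^0(D)-i_e(D)$. This
difference is not monotone in $D$, so each comparison produces an error term. For
existence and scaling, the errors are controlled by cokernel estimates, Frobenius
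duality, and restriction to a normal divisor supplied by Bertini's theorem.
Continuity needs in addition a perturbation estimate adapted from
\cite[Lemma 4.14]{LP24}, the Lipschitz estimate for the volume, and the agreement
of numerical and linear equivalence on globally $F$-regular varieties
\cite[Theorem 3.4]{LP24}.

We treat $h^0$ and $i_e$ separately and subtract only at the end. Each of them is
monotone in $D$, and each satisfies a Frobenius inequality with no error term
(Lemma \ref{lem:key}). Their growth is therefore governed by two suprema, $v$ and
$g$, which by their definition are monotone functions of a real numerical class.
Bounded convergence then gives
\[
s_X(L)=\int_0^\infty\bigl(v(tL)-g(tL)\bigr)\,dt .
\]
Numerical invariance and scaling can be read off from this formula, and the
Lipschitz property is a change of variables. None of the tools listed in the
previous paragraph is used. The proof of Theorem~A also uses nothing from the
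local or ample theory of the $F$-signature, nor even the fact that the volume is a
limit.

\subsection{Positivity and comparison to the volume function}
The formula reduces positivity to the vanishing of $g$ near the origin. This leads
to a direct proof of the next statement, which contains
\cite[Theorems B and C]{LP26}. The invariant $\alpha_F$ is recalled in
Section~\ref{sec:pos}.

\begin{theoremB}
Suppose that $X$ is normal, and fix a norm on $N^1(X)_\RR$.
\begin{enumerate}
\item \textnormal{(Theorem \ref{thm:pos})} If $X$ is globally $F$-regular, there
is $C>0$ such that $s_X(\xi)\geq C\vol(\xi)/\|\xi\|^{d+1}>0$ for all big real
classes $\xi$. Otherwise $s_X$ is identically zero.
\item \textnormal{(Proposition \ref{Pn:alpha})} Every big Cartier divisor $L$
satisfies $s_X(L)\geq \vol(L)\,\alpha_F(X,L)^{d+1}/(d+1)!$.
\end{enumerate}
\end{theoremB}

\subsection{Relation to earlier work}
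Several ingredients are borrowed. The stability of the spaces $I_e$ under
multiplication and under $p$-th powers is standard; see \cite{Tuc12} and
\cite[Lemma 4.12]{LP24}. Comparing a Frobenius pushforward with a free submodule
of the same rank underlies the existence proofs in \cite{Mon83,Tuc12,PT18}.
Writing a Frobenius limit as an integral of rescaled graded pieces is the idea of
Trivedi's Hilbert--Kunz density function \cite{Tri18}. The arguments closest to
ours in spirit are those of Hern\'andez--Jeffries \cite{HJ18} and Das--Meng
\cite{DM24} for $p$-families of ideals in a Noetherian local ring. They obtain
limits from the same two stability properties, by way of valuations and
semigroups. Finally, Lee and Pande \cite[Section 4]{LP26} prove the continuity of
the monotone invariant $\alpha_F$ by trapping one class between two multiples of
another. The splitting into $v$ and $g$ makes that device available for the
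$F$-signature itself.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} lists what we need about big divisors.
Section~\ref{sec:main} proves Theorem~A, and Section~\ref{sec:pos} proves
Theorem~B. We do not revisit the results of \cite{LP26} on pairs, birational maps
and reduction modulo $p$.

\section{Preliminaries}\label{sec:prelim}

Divisors are Cartier unless stated otherwise, and $\cO_X(D)$ is regarded as a
subsheaf of the function field $K=k(X)$. We fix a norm on the finite-dimensional
space $N^1(X)_\RR$ and use the same letter for a divisor and its class. We use the
following basic facts from \cite[Section 2.2]{Laz04}, whose proofs do not depend
on the characteristic.

\begin{itemize}
\item[(B1)] The big cone $\BigC(X)\subset N^1(X)_\RR$ is an open convex cone
containing the ample classes. A divisor is big if and only if its class lies in
$\BigC(X)$.
\item[(B2)] (Kodaira's lemma) If $L$ is a big divisor and $N$ is any divisor, then
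$H^0(mL-N)\neq0$ for all $m\gg0$.
\item[(B3)] For every divisor $L$, we have $h^0(mL)=O(m^d)$ as $m\to\infty$.
\end{itemize}

For divisors, we write $D\preceq D'$ if $H^0(D'-D)\neq0$. For real classes, we
write $\xi<\eta$ if $\eta-\xi$ is big. Both relations are transitive, and the
second is an open condition. The following lemma passes from the second relation
to the first.

\begin{lem}\label{lem:eff}
Let $L$ be a big divisor, $N$ a divisor, $c\geq0$ an integer and $t>0$ a real
number with $p^{-c}N<tL$. Then for all $e\gg0$, we have $p^{e-c}N\preceq mL$ for
every integer $m\geq\lfloor tp^e\rfloor$.
\end{lem}

\begin{proof}
By openness, choose $\tau\in\ZZ[1/p]$ with $0<\tau<t$ and $p^{-c}N<\tau L$. Choose
$b\geq c$ with $\tau p^b\in\ZZ$. Then $G=\tau p^bL-p^{b-c}N$ is a big divisor, and
\[
mL-p^{e-c}N=p^{e-b}G+(m-\tau p^e)L .
\]
Both coefficients on the right tend to infinity with $e$, uniformly for
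$m\geq\lfloor tp^e\rfloor$. By (B2), both summands have a nonzero section when
$e\gg0$.
\end{proof}

\section{The $F$-signature of big divisors}\label{sec:main}

Since $k$ is perfect, $K/k$ has a separating transcendence basis $x_1,\dots,x_d$.
For every power $q$ of $p$, the $q^d$ monomials
\[
U_q:=\{x_1^{a_1}\cdots x_d^{a_d}\mid 0\leq a_j<q\}
\]
form a basis of $K$ over $K^q$. In a projective embedding of $X$, write the $x_j$
as ratios of forms of positive degree with a common denominator, and let $B$ be
$d$ times the divisor of this denominator. Then $B$ is ample and effective, and
\[
U_q\subset H^0(qB)\quad\text{for every }q .
\]
The divisor $B$ is fixed for the rest of the paper.

\begin{dfn}\label{dfn:vg}
Let $\xi\in\BigC(X)$. A pair $(c,D)$, consisting of an integer $c\geq1$ and a
divisor $D$, is \emph{admissible} for $\xi$ if $p^{-c}(D+B)<\xi$. Taking suprema
over all such pairs, we set
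\[
v(\xi):=\sup\frac{h^0(D)}{p^{cd}},\qquad g(\xi):=\sup\frac{i_c(D)}{p^{cd}} .
\]
\end{dfn}

The pair $(1,-B)$ is always admissible, and $0\leq g\leq v$. If $\xi<\eta$, every
pair admissible for $\xi$ is admissible for $\eta$. Hence $v$ and $g$ are
\emph{monotone}: $v(\xi)\leq v(\eta)$ and $g(\xi)\leq g(\eta)$. We will see in
Proposition~\ref{Pn:squeeze} that they are finite. To handle both at once, we let
\[
(w,n_e)\quad\text{stand for either}\quad(v,h^0)\quad\text{or}\quad(g,i_e).
\]

\subsection{Existence of the $F$-signature}

\begin{thm}\label{thm:exists}
For every big divisor $L$, the limit \eqref{eq:def} exists, and
\[
s_X(L)=\int_0^\infty\bigl(v(tL)-g(tL)\bigr)\,dt<\infty .
\]
\end{thm}

The next lemma contains everything that Theorem~A requires about Frobenius.

\begin{lem}\label{lem:key}
Let $D,D'$ be divisors, and let $e\geq1$ and $r\geq0$ be integers.
\begin{enumerate}
\item If $D\preceq D'$, then $n_e(D)\leq n_e(D')$.
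\item We have $p^{rd}\,n_e(D)\leq n_{e+r}\bigl(p^r(D+B)\bigr)$.
\item If $2p^eB\preceq D$, then $i_e(D)=h^0(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a divisor $E$ and a section $u\in H^0(E)$, the rule $f\mapsto uf^{p^r}$
defines an $\cO_X$-linear map $\Fe\cO_X(D)\to F^{e+r}_*\cO_X(p^rD+E)$. Composing
it with maps to $\cO_X$ shows that
\begin{equation}\label{eq:stable}
f\in I_e(D)\quad\Longrightarrow\quad uf^{p^r}\in I_{e+r}(p^rD+E).
\end{equation}

(a) Multiply by a nonzero $u\in H^0(D'-D)$, and use \eqref{eq:stable} with $r=0$.

(b) Let $\{f_j\}$ be a $k$-basis of $H^0(D)$, respectively of $I_e(D)$. The
products $uf_j^{p^r}$ with $u\in U_{p^r}$ lie in $H^0(p^r(D+B))$, respectively in
$I_{e+r}(p^r(D+B))$ by \eqref{eq:stable}. As $k$ is perfect, the $f_j^{p^r}$ are
$k$-linearly independent elements of $K^{p^r}$. As $U_{p^r}$ is linearly
independent over $K^{p^r}$, these $p^{rd}n_e(D)$ products are linearly independent
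over $k$.

(c) Put $q=p^e$, choose $0\neq z\in H^0(D-2qB)$, and let
$\varphi\colon\Fe\cO_X(D)\to\cO_X$ be $\cO_X$-linear. For $u\in U_q$, the rule
$f\mapsto\varphi(\Fe(zuf^q))$ defines an $\cO_X$-linear map $\cO_X(B)\to\cO_X$.
This map is zero, because $H^0(-B)=0$. So at the generic point, $\varphi$ vanishes
on $\sum_{u\in U_q}zuK^q=K$. Hence $\varphi=0$.
\end{proof}

\begin{Pn}\label{Pn:squeeze}
The functions $v$ and $g$ have the following properties.
\begin{enumerate}
\item If $L$ is a big divisor, $t>0$ and $tL<\xi$, then
\[
w(tL)\leq\liminf_{e\to\infty}\frac{n_e(\lfloor tp^e\rfloor L)}{p^{ed}}
\leq\limsup_{e\to\infty}\frac{n_e(\lfloor tp^e\rfloor L)}{p^{ed}}\leq w(\xi).
\]
\item They are bounded on every bounded subset of $\BigC(X)$.
\item If $2B<\xi$, then $v(\xi)=g(\xi)$.
\end{enumerate}
\end{Pn}

\begin{proof}
(a) Let $(c,D)$ be admissible for $tL$. By Lemma~\ref{lem:eff}, we have
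$p^{e-c}(D+B)\preceq\lfloor tp^e\rfloor L$ for $e\gg0$. So parts (b) and (a) of
Lemma~\ref{lem:key} give
\[
\frac{n_c(D)}{p^{cd}}\leq\frac{n_e(p^{e-c}(D+B))}{p^{ed}}
\leq\frac{n_e(\lfloor tp^e\rfloor L)}{p^{ed}}\qquad(e\gg0).
\]
This proves the first inequality. The last one holds because
$p^{-e}(\lfloor tp^e\rfloor L+B)$ tends to $tL$, so that
$(e,\lfloor tp^e\rfloor L)$ is admissible for $\xi$ when $e\gg0$.

(b) Given a bounded subset, there is an integer $a\geq1$ such that $\xi<aB$ for
all $\xi$ in it. Then $w(\xi)\leq w(aB)$, which is finite by the first inequality
of (a) and (B3).

(c) Let $(c,D)$ be admissible for $\xi$. The three conditions $2B<\eta$,
$p^{-c}(D+B)<\eta$ and $\eta<\xi$ are open in $\eta$, and they hold for
$\eta=(1-\epsilon)\xi$ with $\epsilon>0$ small. So they hold for a rational class
$\eta=tL$, where $L$ is a big divisor and $t>0$. By Lemma~\ref{lem:eff} and
Lemma~\ref{lem:key}(c), we have
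$h^0(\lfloor tp^e\rfloor L)=i_e(\lfloor tp^e\rfloor L)$ for $e\gg0$. Applying (a)
to both $v$ and $g$, we get $h^0(D)/p^{cd}\leq v(tL)\leq g(\xi)$. Taking the
supremum over $(c,D)$ gives $v(\xi)\leq g(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
For each $e$, the sum in \eqref{eq:def} is finite by (B2) and
Lemma~\ref{lem:key}(c). Fix an integer $T\geq1$ with $2B<TL$. By
Lemma~\ref{lem:eff} and Lemma~\ref{lem:key}(c), once $e\gg0$ all the terms with
$m\geq Tp^e$ vanish. For the remaining terms, we have
\[
\frac1{p^{e(d+1)}}\sum_{m=0}^{Tp^e-1}n_e(mL)
=\int_0^T\frac{n_e(\lfloor tp^e\rfloor L)}{p^{ed}}\,dt .
\]
The integrands are uniformly bounded by (B3). By Proposition~\ref{Pn:squeeze}(a),
applied with $\xi=t'L$ for $t'>t$, they converge to $w(tL)$ wherever the function
$t\mapsto w(tL)$ is continuous. This function is monotone, so only countably many
$t$ are excluded. By bounded convergence, the integrals tend to
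$\int_0^Tw(tL)\,dt$. Now subtract the case $w=g$ from the case $w=v$, and note
that $v(tL)=g(tL)$ for $t\geq T$ by Proposition~\ref{Pn:squeeze}(c).
\end{proof}

\subsection{Scaling and continuity on the big cone}
For any $\xi\in\BigC(X)$, we now put
\begin{equation}\label{eq:formula}
s_X(\xi):=\int_0^\infty\bigl(v(t\xi)-g(t\xi)\bigr)\,dt .
\end{equation}
This is a finite nonnegative number by parts (b) and (c) of
Proposition~\ref{Pn:squeeze}. It agrees with \eqref{eq:def} on big divisors by
Theorem~\ref{thm:exists}. In particular, \eqref{eq:def} depends only on the
numerical class of $L$. The next theorem completes the proof of Theorem~A. Its
last part is the uniform form of the Lipschitz estimate stated in
\cite[Section 3]{LP26}.

\begin{thm}\label{thm:cont}
The function $s_X\colon\BigC(X)\to\RR_{\geq0}$ has the following properties.
\begin{enumerate}
\item We have $s_X(\lambda\xi)=s_X(\xi)/\lambda$ for every real $\lambda>0$.
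\item It is Lipschitz on every compact subset $\kappa\subset\BigC(X)$.
\item If $\mathcal C$ is a closed cone with
$\mathcal C\setminus\{0\}\subset\BigC(X)$, there is a constant $M$ such that
\[
|s_X(\xi)-s_X(\eta)|\leq\frac{M\,\|\xi-\eta\|}{\min\{\|\xi\|,\|\eta\|\}^2}
\qquad\text{for all }\xi,\eta\in\mathcal C\setminus\{0\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Substitute $t/\lambda$ for $t$ in the integral defining $s_X(\lambda\xi)$.

(b) Choose $\rho>0$ such that every class at distance at most $\rho$ from $\kappa$
is big, and put $T=2\|B\|/\rho$. Then $2B<t\xi$ for all $\xi\in\kappa$ and
$t\geq T$. So on $\kappa$ the integral \eqref{eq:formula} may be stopped at $T$,
and it suffices to show that $W(\xi):=\int_0^Tw(t\xi)\,dt$ is Lipschitz on
$\kappa$ for $w=v$ and for $w=g$. By Proposition~\ref{Pn:squeeze}(b), there is
$C$ with $w(t\xi)\leq C$ for all $\xi\in\kappa$ and
$0<t\leq(1+\diam(\kappa)/\rho)T$.

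Let $\xi\neq\eta$ be in $\kappa$, and put $\epsilon=\|\xi-\eta\|/\rho$. The class
$(1+\epsilon)\xi-\eta=\epsilon\bigl(\xi+(\xi-\eta)/\epsilon\bigr)$ is big by the
choice of $\rho$. Since $w$ is monotone and nonnegative,
\[
W(\eta)\leq W\bigl((1+\epsilon)\xi\bigr)
=\frac1{1+\epsilon}\int_0^{(1+\epsilon)T}w(t\xi)\,dt\leq W(\xi)+\epsilon TC .
\]
Exchanging $\xi$ and $\eta$, we conclude that
$|W(\xi)-W(\eta)|\leq(TC/\rho)\|\xi-\eta\|$.

(c) By (b), we may choose $M_0$ to be both an upper bound and a Lipschitz constant
for $s_X$ on the set of unit vectors of $\mathcal C$. Suppose that
$a=\|\xi\|\leq b=\|\eta\|$. Then $b-a\leq\|\xi-\eta\|$ and
$\|\xi/a-\eta/b\|\leq2\|\xi-\eta\|/a$. Using (a), we obtain
\[
|s_X(\xi)-s_X(\eta)|\leq\frac{|s_X(\xi/a)-s_X(\eta/b)|}{a}
+\Bigl(\frac1a-\frac1b\Bigr)s_X(\eta/b)\leq\frac{3M_0}{a^2}\|\xi-\eta\|.\qedhere
\]
\end{proof}

A continuous function satisfying (a) is determined by its values on integral
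classes. Hence \eqref{eq:formula} is the function constructed in \cite{LP26}, and
on the ample cone it is the function of \cite{LP24}.

\begin{eg}
Let $X=\mathbb P^1$, let $L$ be a point, and put $q=p^e$. The number of trivial
summands of $\Fe\cO_X(mL)$ is $m+1$ for $0\leq m<q$, it is $2q-1-m$ for
$q\leq m<2q$, and it is zero for $m\geq 2q$. It follows that $v(tL)=t$, while
$g(tL)$ equals $0$, $2t-2$ and $t$ on $(0,1]$, $[1,2]$ and $[2,\infty)$
respectively. The difference of these two monotone functions is a tent of area
$s_X(L)=1$.
\end{eg}

\section{Positivity and comparison to the volume function}\label{sec:pos}

In this section $X$ is normal. Recall from \cite{SS10} that $X$ is \emph{globally
$F$-regular} if every effective Weil divisor $E$ admits an $e\geq1$ for which
$\cO_X\to\Fe\cO_X(E)$ splits. It suffices to test effective Cartier divisors,
since every Weil divisor is bounded above by one. As $H^0(X,\cO_X)=k$, the
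splitting is equivalent to $1\notin I_e(E)$.

We now use the standard properties of the volume; see \cite[Section 2.2.C]{Laz04},
\cite{LM09}, and \cite[Section 2]{Cut13} for arbitrary ground fields. The function
$\vol$ is positive, continuous and homogeneous of degree $d$ on $\BigC(X)$, and
$\vol(L)=\lim_{m\to\infty}d!\,h^0(mL)/m^d$ for every big divisor $L$. If
$\xi'<\xi<\xi''$ with $\xi'$ and $\xi''$ rational and big, then
Proposition~\ref{Pn:squeeze}(a) gives
$\vol(\xi')\leq d!\,v(\xi)\leq d!\,v(\xi'')\leq\vol(\xi'')$. Thus $v=\vol/d!$.
Since $g$ is monotone and $g\leq v$, formula \eqref{eq:formula} shows that for
every big class $\xi$ and every $\tau>0$,
\begin{equation}\label{eq:lower}
g(\tau\xi)=0\quad\Longrightarrow\quad
s_X(\xi)\geq\int_0^\tau v(t\xi)\,dt=\frac{\tau^{d+1}\vol(\xi)}{(d+1)!}.
\end{equation}

\subsection{Positivity of the $F$-signature}

\begin{thm}\label{thm:pos}
If $X$ is globally $F$-regular, there is $C>0$ such that
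$s_X(\xi)\geq C\vol(\xi)/\|\xi\|^{d+1}$ for all $\xi\in\BigC(X)$. In particular,
$s_X/\vol$ has a positive lower bound on each compact subset of $\BigC(X)$. If $X$
is not globally $F$-regular, then $s_X=0$ on $\BigC(X)$.
\end{thm}

The iteration in the following lemma is a projective analogue of the local
positivity arguments of \cite[Section 5]{PT18}.

\begin{lem}\label{lem:vanish}
If $X$ is globally $F$-regular, then $g$ vanishes at some ample class.
\end{lem}

\begin{proof}
Choose a positive multiple $A$ of $B$ such that
$\mathcal Hom(F_*\cO_X,\cO_X(A))$ is globally generated. As $F_*\cO_X$ is
torsion-free, a finite set of generators gives an injection
$F_*\cO_X\hookrightarrow\cO_X(A)^{\oplus N}$. Twisting by a divisor $D$ and
applying $\Fe$, we get an injection
$F^{e+1}_*\cO_X(pD)\hookrightarrow\Fe\cO_X(D+A)^{\oplus N}$. Being
$\cO_X$-linear, it sends $I_{e+1}(pD)$ into $I_e(D+A)^{\oplus N}$. Therefore
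\begin{equation}\label{eq:step}
i_e(D+A)=0\quad\Longrightarrow\quad i_{e+1}(pD)=0 .
\end{equation}

We claim that $i_c(3A)=0$ for some $c\geq1$. Taking $E=0$ in the definition of
global $F$-regularity, we obtain a splitting $\sigma\colon F_*\cO_X\to\cO_X$ of
Frobenius. If $\varphi(\Fe f)=1$, then $\sigma\circ F_*\varphi$ sends $F^{e+1}_*f$
to $1$. So the finite-dimensional spaces $I_e(3A)$ decrease with $e$. Taking
$E=3A+\operatorname{div}(f)$ shows that no nonzero $f\in H^0(3A)$ lies in all of
them. This proves the claim.

It follows that $i_{c+r}((p^r+2)A)=0$ for all $r\geq0$. Indeed, the claim is the
case $r=0$. The case $r$ implies $i_{c+r+1}((p^{r+1}+p)A)=0$ by \eqref{eq:step},
and this implies the case $r+1$ by Lemma~\ref{lem:key}(a). In particular
$i_e(p^{e-c}A)=0$ for all $e\geq c$, so $g(p^{-c}A)=0$ by
Proposition~\ref{Pn:squeeze}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
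Suppose that $X$ is globally $F$-regular, and let $\eta$ be an ample class with
$g(\eta)=0$. Choose $\delta>0$ such that $\zeta<\eta$ whenever
$\|\zeta\|\leq\delta$. Then $g(\delta\xi/\|\xi\|)=0$ for every big $\xi$, and
\eqref{eq:lower} gives the bound with $C=\delta^{d+1}/(d+1)!$.

Suppose that $X$ is not globally $F$-regular. Then there is an effective Cartier
divisor $E$ with $1\in I_e(E)$ for all $e$. By \eqref{eq:stable} with $r=0$, we
have $h^0(N)\leq i_e(N+E)$ for every divisor $N$ and every $e$. Let $(c,D)$ be
admissible for $\xi$, and put $N_e=p^{e-c}(D+B)$. For $e\gg0$, the pair
$(e,N_e+E)$ is also admissible for $\xi$. So by Lemma~\ref{lem:key}(b),
\[
\frac{h^0(D)}{p^{cd}}\leq\frac{h^0(N_e)}{p^{ed}}
\leq\frac{i_e(N_e+E)}{p^{ed}}\leq g(\xi).
\]
Thus $v=g$, and $s_X=0$.
\end{proof}

\subsection{Comparison with the $\alpha_F$-invariant}
For a big divisor $L$, let $m_e$ be the largest $m\geq0$ with $I_e(mL)=0$, or $0$
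if there is no such $m$. It is finite by (B2) and Lemma~\ref{lem:key}(c). The
Frobenius-alpha invariant of \cite{Pan,LP26} is
$\alpha_F(X,L):=\limsup_{e\to\infty}m_e/p^e$. It is shown in \cite{LP26} that this
is a limit, but we do not need that fact.

\begin{Pn}\label{Pn:alpha}
For every big divisor $L$, we have
\[
s_X(L)\geq\frac{\vol(L)\,\alpha_F(X,L)^{d+1}}{(d+1)!}.
\]
\end{Pn}

\begin{proof}
We may assume that $\alpha_F(X,L)>0$. Let $0<\tau<\alpha_F(X,L)$. By (B2), we have
$\lfloor\tau p^e\rfloor L\preceq m_eL$ and $m_e>0$ for infinitely many $e$. For
these $e$, Lemma~\ref{lem:key}(a) gives $i_e(\lfloor\tau p^e\rfloor L)=0$. Hence
$g(\tau L)=0$ by Proposition~\ref{Pn:squeeze}(a). Now apply \eqref{eq:lower} and
let $\tau$ increase to $\alpha_F(X,L)$.
\end{proof}

\end{document}
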